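\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{rem}{section}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}

\title{Standard $L$-functions and the Weights of Siegel Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_k(\Gamma_g)$ be the space of Siegel cusp forms of weight $k$ for $\Gamma_g=\mathrm{Sp}_{2g}(\mathbf Z)$. Using Arthur's classification and the poles of standard $L$-functions, we determine all $k$ for which $S_k(\Gamma_g)\neq0$ when $g\ge45$. For even $k$ we decide the question for every pair $(k,g)\neq(14,15)$, and we find the least weight of a cusp form in every degree $g\neq15$.
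\end{abstract}

\section{Introduction}

A Siegel modular form of degree $g$ and weight $k$ is a holomorphic function $F$ on the space of complex symmetric $g\times g$ matrices with positive definite imaginary part, such that
$$F\big((AZ+B)(CZ+D)^{-1}\big)=\det(CZ+D)^kF(Z)\quad\text{for all }\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma_g=\mathrm{Sp}_{2g}(\mathbf Z).$$
When $g=1$, we also require $F$ to be bounded at infinity. We call $F$ a cusp form if it is annihilated by Siegel's operator $\Phi$, which lowers the degree by one. The space of cusp forms is denoted by $S_k(\Gamma_g)$.

The simplest examples come from lattices. If $\mathcal L$ is an even unimodular lattice of rank $2k$, then
$$\theta_{\mathcal L}(Z)=\sum_{x_1,\dots,x_g\in \mathcal L}\exp\Big(\pi i\sum_{a,b}(x_a,x_b)Z_{ab}\Big)$$
has weight $k$. For instance, $\theta_{E_8}$ has weight $4$ in every degree. The theta series of the two lattices of rank $16$ agree when $g\le3$, and for $g=4$ their difference is Schottky's cusp form of weight $8$.

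A basic problem is to decide for which $k$ and $g$ there is a non-zero cusp form. Multiplication by $\theta_{E_8}$ shows that
\begin{equation}\label{plus4}
S_k(\Gamma_g)\ne0\quad\text{implies}\quad S_{k+4}(\Gamma_g)\ne0 .
\end{equation}
The action of $\Gamma_g$ and the theory of singular forms \cite{Freitag} give
\begin{equation}\label{trivial}
S_k(\Gamma_g)=0\quad\text{if $kg$ is odd or $g>2k$.}
\end{equation}
For $g=2$, the problem was solved by J. Igusa \cite{Igusa}. Small weights were studied by W. Duke and \"O. Imamo\=glu \cite{DI}, by C. Poor and D.S. Yuen \cite{PY}, and by G. Nebe and B. Venkov \cite{NV}. T. Ikeda \cite{Ikeda} lifted elliptic eigenforms of weight $2k-g$ to $S_k(\Gamma_g)$ for even $k$ and $g$. The lifts of Ramanujan's $\Delta$ lie on the line $g=2k-12$.

Arthur's classification \cite{Arthur} led to further progress. O. Ta\"ibi \cite{Taibi1} computed the dimensions for $g\le7$ and $k>g$. G. Chenevier and J. Lannes \cite{CL} treated $g\le k\le12$. Chenevier and Ta\"ibi \cite{CT} then settled the weights $k\le13$ in all degrees. In this range, $S_k(\Gamma_g)\ne0$ exactly when
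\begin{equation}\label{CTlist}
\begin{aligned}
&k=8,\ g=4;&&k=10,\ g=2,4,6,8;\\
&k=12,\ 1\le g\le12;\qquad&&k=13,\ g=8,12,16,24.
\end{aligned}
\end{equation}
Recently, M.K.-H. M\"uller \cite{Muller} showed that a non-zero cusp form which is a linear combination of the series $\theta_{\mathcal L}$ satisfies $g\le3k/2$.

To our knowledge, the set of weights of cusp forms has not been determined in any large degree. We determine it in all of them. For $g\ge45$, we prove that $S_k(\Gamma_g)\ne0$ if and only if
\begin{equation}\label{main}
\begin{cases}
2k\ge g+12,&\text{when $k$ is even},\\
2k\ge g+2\ \text{ and $g$ is even},&\text{when }k\equiv1\pmod4,\\
3k\ge 2g+1\ \text{ and $g$ is even},&\text{when }k\equiv3\pmod4.
\end{cases}
\end{equation}
This statement is false for $g=40$.

In Section 2, we describe the Arthur parameters of $S_k(\Gamma_g)$. In Section 3, we restrict the poles of the standard $L$-function of a cusp form. In Section 4, we show that for even $k\ge14$ and all $g\geq1$, apart from $(k,g)=(14,1)$ and $(14,15)$,
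\begin{equation}\label{main-even}
S_k(\Gamma_g)\ne0\quad\text{if and only if}\quad g\le2k-12 .
\end{equation}
Thus no cusp form of even weight lies beyond the Ikeda lifts of $\Delta$. Odd weights are treated in Section 5, where the proof of \eqref{main} is completed. In Section 6, we find the least weight $\mu(g)$ of a non-zero cusp form for every $g\ne15$. In particular,
\begin{equation}\label{main-min}
\mu(g)=\begin{cases}
2\lceil (g+12)/4\rceil,&\text{if $g\ge17$ is odd},\\
4\lceil g/8\rceil+1,&\text{if $g\ge26$ is even}.
\end{cases}
\end{equation}
We do not decide the pair $(14,15)$, nor finitely many pairs with $k$ odd and $g\le44$.

Like \cite{CL}, \cite{CT} and \cite{Muller}, we use the theorems of \cite{Arthur} as published. Their proofs rely on the twisted weighted fundamental lemma, of which a complete proof has not appeared as far as we know (see \cite{Shin} and the introduction of \cite{Muller}). Our results share this dependence.

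\section{Arthur parameters of $S_k(\Gamma_g)$}

Throughout this paper, $e=g-k$, and $[x,y]$ is the set of integers between $x$ and $y$. We follow \cite[Chapter 8]{CL} and \cite[Section 5]{CT}.

A \emph{parameter} is a formal sum
$$\psi=\bigoplus_i\pi_i[d_i],\qquad\sum_in_id_i=2g+1,$$
with the pairs $(\pi_i,d_i)$ distinct. Here $\pi_i$ is a self-dual cuspidal automorphic representation of $\mathrm{PGL}_{n_i}$ over $\mathbf Q$, unramified at every prime. It is symplectic if $d_i$ is even and orthogonal if $d_i$ is odd. We write $[d]$ for $1[d]$, and set
$$L(s,\psi)=\prod_i\prod_{j=0}^{d_i-1}L\Big(s+j-\frac{d_i-1}2,\pi_i\Big).$$
No $L$-function in this paper includes Gamma factors. For real $s\ge1$, the function $L(s,\pi_i)$ does not vanish, and it is finite unless $\pi_i=1$ and $s=1$ \cite{JS}.

For the parameters that concern us, the Langlands parameter $W(\pi_i)$ at infinity is a sum of two kinds of pieces. The first kind are two-dimensional representations $I_w$, with $w\ge1$ and $w+d_i$ odd, whose \emph{weights} are $\pm w/2$. The second kind, which occur only for odd $d_i$, are the \emph{characters} $1$ and $\sgn$, of weight $0$.

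To each $I_w$ in $W(\pi_i)$ we attach a \emph{segment}, namely the set of $d_i$ consecutive integers centered at $w/2$. Let $\Lambda(\psi)$ be the multiset formed by the segments, their negatives, and one copy of $[-(d_i-1)/2,(d_i-1)/2]$ for each character in each $W(\pi_i)$. Let $a(\psi)$ be the largest $d_i$ for which $W(\pi_i)$ contains a character. Finally, put
$$\varepsilon_i=\prod_{j\ne i}\varepsilon(\pi_i\times\pi_j)^{\min(d_i,d_j)}.$$
The root number $\varepsilon(\pi_i\times\pi_j)$ is $1$ if $d_i\equiv d_j\pmod2$. Otherwise it is computed at infinity from
\begin{equation}\label{eps}
\varepsilon(I_w\otimes I_v)=(-1)^{\max(w,v)+1},\qquad\varepsilon(I_w\otimes\eta)=(-1)^{(w+1)/2},
\end{equation}
where $w$ is odd, $v$ is even and $\eta$ is a character.

We use the following representations. Let $f_\kappa$ be the one attached to any elliptic eigenform in $S_\kappa(\Gamma_1)$. It exists for even $\kappa\ge12$ with $\kappa\neq14$, and
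$$W(f_\kappa)=I_{\kappa-1},\qquad\varepsilon(f_\kappa)=(-1)^{\kappa/2},\qquad W(\Sym f_\kappa)=I_{2\kappa-2}\oplus\sgn .$$
Every $\pi_i$ with $n_i=2$ that occurs below is an $f_\kappa$. A cuspidal eigenform of degree $2$ and weight $\det^\kappa\otimes\operatorname{Sym}^j$, with $\kappa\geq3$ and with $j>0$ or $\kappa$ odd, gives a symplectic cuspidal representation $G_{w,v}$ of $\mathrm{PGL}_4$ \cite[Section 9.1]{CL}. Here
$$W(G_{w,v})=I_w\oplus I_v,\qquad(w,v)=(2\kappa+j-3,\,j+1).$$
By \cite[Theorem F]{CL}, if all the weights of $\pi_i$ are at most $11$, then $\pi_i$ is one of
\begin{equation}\label{list}
1,\ f_{12},\ f_{16},\ f_{18},\ f_{20},\ f_{22},\ G_{19,7},\ G_{21,5},\ G_{21,9},\ G_{21,13},\ \Sym f_{12}.
\end{equation}
In particular, if $\pi_i\ne1$ and $d_i$ is odd, then $\pi_i$ has a weight $\ge11$.

We say that $\psi$ is \emph{admissible} for $(k,g)$ if
$$\Lambda(\psi)=\{0\}\sqcup\{\pm(k-1),\dots,\pm(k-g)\}$$
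and one of the following holds.
\begin{itemize}
\item[(I)] Exactly one character occurs, $a(\psi)=1$, the segments are pairwise disjoint, and $2k>g+1$.
\item[(H1)] $k\le g$, $a(\psi)=2e+1$, and $\sgn^k\subset W(\pi_i)$ for some $i$ with $d_i=2e+1$.
\item[(H2)] $k\le g\le2k-2$, $a(\psi)=2e+3$, and $\sgn^{k-1}\subset W(\pi_i)$ for some $i$ with $d_i=2e+3$.
\end{itemize}
For $0\le e\le k$, the first condition can be written as
\begin{equation}\label{Lambda}
\Lambda(\psi)=[1-k,k-1]\sqcup[-e,e]\sqcup\{0\}.
\end{equation}

The next theorem is the part of Arthur's multiplicity formula that we need. For $k>g$ it is contained in \cite[Theorem 8.5.2]{CL}. For $k\le g$, the archimedean input is due to C. M\oe glin and D. Renard \cite[Th\'eor\`emes 7.1, 7.2 and Section 18]{MR}, and it is made explicit in level one in \cite[Section 5]{CT}.

\begin{theorem}\label{AMF}
\begin{enumerate}[{\rm(a)}]
\item Let $F\in S_k(\Gamma_g)$ be a Hecke eigenform. Its standard $L$-function is $L(s,F)=L(s,\psi)$ for an admissible $\psi$, and
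\begin{equation}\label{sign}
\varepsilon_i=(-1)^{n_id_i/4}\quad\text{whenever $d_i$ is even.}
\end{equation}
\item In {\rm(a)}, suppose that $4\mid k$, that {\rm(H1)} holds, and that $\pi_i[d_i]=[2e+1]$. Then $\varepsilon_i=1$.
\item If $\psi$ is admissible, satisfies \eqref{sign}, and has exactly one odd $d_i$, then there is a square-integrable Siegel eigenform $F$ of weight $k$ and degree $g$ with $L(s,F)=L(s,\psi)$.
\end{enumerate}
\end{theorem}

Part (b) is the multiplicity formula at the element of the component group which is $-1$ on all the other summands. For even $k$, the archimedean character takes the value $(-1)^{k/2}$ there.

We now evaluate \eqref{sign} for a summand coming from an elliptic form.

\begin{lemma}\label{signlemma}
Let $f_\kappa[d]$ be a summand of $\psi$, with segment $S$. Suppose that the segments with center above that of $S$ form a partition of $[1+\max S,k-1]$. Suppose also that $d_j<d$ whenever $d_j$ is odd and $\pi_j\ne1$. Let $\nu$ be the total number of characters in the $W(\pi_j)$ with $d_j<d$. Then \eqref{sign} for $f_\kappa[d]$ is equivalent to
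$$\begin{cases}k\text{ is even},&\text{if $\nu$ is odd},\\ \varepsilon(f_\kappa)=(-1)^k,&\text{if $\nu$ is even}.\end{cases}$$
\end{lemma}

\begin{proof}
Let $b=k-1-\max S$, so that $\kappa/2=k-b-d/2$. Only the summands with $d_j$ odd and $d_j<d$ contribute to $\varepsilon_i$. By \eqref{eps}, a segment of such a summand contributes $-1$ if it lies above $S$ and $1$ otherwise. Each character contributes $\varepsilon(f_\kappa)$. The number of segments of odd length above $S$ is congruent to $b$ modulo $2$. Hence \eqref{sign} reads
$$(-1)^b\varepsilon(f_\kappa)^\nu=(-1)^{d/2}.$$
Since $\varepsilon(f_\kappa)=(-1)^{k-b-d/2}$, the lemma follows.
\end{proof}

When $g>k$, an admissible parameter always has a summand with $d>2e$. We sort the parameters according to this summand.

\begin{lemma}\label{cases}
Let $k<g\le2k$ and let $\psi$ be admissible. Then one of the following holds.
\begin{itemize}
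\item[(A)] We are in case {\rm(I)}, and $\psi$ has a summand $f_\kappa[\kappa+2e]$ with segment $[-e,\kappa-1+e]$. Moreover, $e\le k-12$.
\item[(B)] We are in case {\rm(I)}, and $\psi$ has a summand $\pi[w+2e+1]$ such that $W(\pi)$ properly contains $I_w$. Moreover, $2w+3e+2\le k$.
\item[(C)] We are in case {\rm(H1)} or {\rm(H2)}, and $\psi$ has a summand $\pi[a(\psi)]$ with $\pi\ne1$ and with a character in $W(\pi)$. Moreover, $e\le k-12$ and $2e\le k-1$.
\item[(D)] Either $k$ is even, {\rm(H1)} holds and $\psi=\psi'\oplus[2e+1]$, or $k$ is odd, {\rm(H2)} holds and $\psi=\psi'\oplus[2e+3]$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (I) we have $1\le e\le k-2$. By \eqref{Lambda}, $e$ occurs twice in $\Lambda(\psi)$ and $e+1$ occurs once. At most one segment contains $e$, so some segment $S$ contains $-e$. If $S$ contained $-e-1$, it would also contain $e+1$, since its center is positive. Then $e+1$ would occur twice. Hence $S=[-e,w+e]$, and $S$ belongs to some $I_w$ in a summand $\pi[d]$ with $d=w+2e+1$.

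If $W(\pi)=I_w$, then $w\ge11$ and $w+e\le k-1$, which gives (A). Otherwise, as $d>a(\psi)$, the summand has a second segment. This segment lies above $S$, so $w+e+d\le k-1$, which gives (B).

In cases (H1) and (H2), let $\pi[a(\psi)]$ be the summand named in the definition. If $\pi=1$, its character is trivial, and we obtain (D). If $\pi\ne1$, then $\pi$ has a weight $u\ge11$, and $u+e\le k-1$ by \eqref{Lambda}. Also $W(\pi)$ has dimension at least $3$, so $3(2e+1)\le2g+1$. This gives (C).
\end{proof}

\section{Poles of $L(s,F)$}

The multiplicity formula does not distinguish cusp forms from other square-integrable forms. For this we use the doubling method. Part (b) below is close to S. B\"ocherer's work on the kernel of the theta lift \cite{Boch2}.

\begin{theorem}\label{poles}
Let $F\in S_k(\Gamma_g)$ be an eigenform with $e\ge1$. If $k$ is odd, assume that $g\le2k-2$.
\begin{enumerate}[{\rm(a)}]
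\item If $L(s,F)$ has a pole at an integer $s_0\ge1$, then $k\equiv0$ or $1\pmod4$.
\item If $k$ is even, then $L(s,F)$ is holomorphic at $s=e$. If $k\equiv2\pmod4$, then $L(e,F)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Pi$ be the cuspidal representation of $\mathrm{Sp}_{2g}$ generated by $F$. Its doubling integrals are obtained by integrating $\Pi\otimes\overline\Pi$ against the Siegel Eisenstein series of degree $2g$, formed with a standard section at the point $s-1/2$. We use three results of S. Kudla and S. Rallis \cite[Theorem 1.1 and Section 7.2]{KR} (see also \cite{Yamana}).
\begin{itemize}
\item At an integer $s_0\ge1$, a doubling integral has at most a simple pole.
\item If $L(s,F)$ has a pole at $s_0$, then so does some doubling integral.
\item If a doubling integral has a pole at $s_0$, then $\Pi$ has a non-zero theta lift to $\mathrm O(V)$ for a quadratic space $V$ over $\mathbf Q$ of trivial discriminant and dimension $2g+2-2s_0$.
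\end{itemize}

We claim that the existence of such a $V$ forces $k\equiv0$ or $1\pmod4$. By the conservation relations of B. Sun and C.-B. Zhu \cite{SZ}, the dimensions of first occurrence of a local component of $\Pi$ in two different Witt towers of trivial discriminant have sum at least $4g+4$. Note that $\dim V\le2g$.

At a prime $p$, the unramified representation $\Pi_p$ occurs with the split space of dimension $2g+2$ \cite{Rallis}. Hence $V$ is split at every prime, and its signature is divisible by $8$. Let $k'$ be the even member of $\{k-1,k\}$. By \cite{KV}, $\Pi_\infty$ occurs with a definite space of dimension $2k'\le2g$. Indeed, it is the lift of the trivial representation if $k'=k$, and of the $g$-th exterior power if $k'=k-1$. Hence $V\otimes\mathbf R$ lies in the Witt tower of this space, and its signature is $\pm2k'$. Therefore $4\mid k'$. This proves the claim and (a).

Now let $k$ be even, and take the Eisenstein series of level one and weight $k$. By B\"ocherer's pullback formula \cite{Boch1}, the corresponding doubling integral is, up to a non-zero constant and an exponential factor,
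$$\frac{L(s,F)}{\zeta(s+g)\prod_{j=0}^{g-1}\zeta(2s+2j)}\ \prod_{j=1}^g\frac{\Gamma\big((s+k-j)/2\big)}{\Gamma\big((s+k+j)/2\big)}.$$
At $s=e$, the zeta factors are finite and non-zero. The last product has a simple pole there, coming from $j=g$. Since the integral has at most a simple pole, $L(s,F)$ is holomorphic at $e$. If $L(e,F)\ne0$, then the integral has a pole, and $4\mid k$ by the claim.
\end{proof}

We also need the central behavior of five elliptic forms.

\begin{lemma}\label{central}
The order of $L(s,f_\kappa)$ at $s=1/2$ is $0$ for $\kappa=12,16,20$, and it is $1$ for $\kappa=18,22$.
\end{lemma}

\begin{proof}
The eigenform $f$ of weight $\kappa$ is the product of $\Delta$ with a monomial in $E_4$ and $E_6$. Hence $f(iy)>0$ for $y>1$. If $4\mid\kappa$, the central value of the completed $L$-function is $2\int_1^\infty f(iy)y^{\kappa/2-1}\,dy>0$. Otherwise this value is zero, and the derivative is $2\int_1^\infty f(iy)y^{\kappa/2-1}\log y\,dy>0$.
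\end{proof}

\section{The space $S_k(\Gamma_g)$ when $k$ is even}

In this section we prove \eqref{main-even}. Recall that $S_{14}(\Gamma_1)=0$.

\begin{theorem}\label{even}
Let $k\ge14$ be even.
\begin{enumerate}[{\rm(a)}]
\item If $g\le2k-12$ and $(k,g)\ne(14,1),(14,15)$, then $S_k(\Gamma_g)\ne0$.
\item If $g>2k-12$, then $S_k(\Gamma_g)=0$.
\end{enumerate}
\end{theorem}

\subsection{Case $g\le2k-12$}

Put $\omega=2k-g\ge12$. We take $\psi$ from the following table, omitting any summand with $d=0$. These are parameters of Ikeda and Miyawaki type (see \cite{Ikeda,Atobe}).
$$\begin{array}{l|l}
g\text{ even},\ \omega\ne14&f_\omega[g]\oplus[1]\\
g\text{ even},\ \omega=14&f_{2k-2}[2]\oplus f_{12}[g-2]\oplus[1]\\
g\text{ odd},\ k\ge16,\ \omega\ne15&\Sym f_k\oplus f_{\omega-1}[g-1]\\
g\text{ odd},\ k\ge16,\ \omega=15&\Sym f_k\oplus f_{2k-4}[2]\oplus f_{12}[g-3]\\
k=14,\ g=3,5,7,9,13&f_{26}[2]\oplus\Sym f_{12}\oplus f_{25-g}[g-3]\\
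k=14,\ g=11&f_{26}[2]\oplus\Sym f_{12}\oplus f_{20}[2]\oplus f_{12}[6]
\end{array}$$
In each line the segments form a partition of $[k-g,k-1]$, so $\psi$ is admissible of type (I). Lemma \ref{signlemma} applies with $\nu=1$ and gives \eqref{sign}. By Theorem \ref{AMF}(c), there is an eigenform $F$ with $L(s,F)=L(s,\psi)$.

Suppose that $\Phi F\ne0$. Then for some $r<g$, the form $F_0=\Phi^{g-r}F$ is a non-zero cuspidal eigenform, or a constant with $L(s,F_0)=\zeta(s)$. The Zharkovskaya relation \cite{Freitag} gives
$$L(s,F)=L(s,F_0)\prod_{j=r+1}^g\zeta(s+k-j)\zeta(s-k+j).$$
By Theorem \ref{AMF}(a) for $F_0$, the right side belongs to an isobaric sum with at least two constituents on $\mathrm{GL}_1$. The isobaric sum attached to $\psi$ has at most one. This contradicts strong multiplicity one \cite{JS}. Hence $F$ is a cusp form, and (a) is proved.

\subsection{Case $g>2k-12$}

By \eqref{trivial}, we may assume that $g\le2k$. Suppose that $F\in S_k(\Gamma_g)$ is an eigenform with parameter $\psi$. We have
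\begin{equation}\label{ebig}
e\ge k-11\ge3,
\end{equation}
which rules out (A) and (C) in Lemma \ref{cases}. In (B), the inequality $2w+3e+2\le k$ forces $k=14$, $e=3$ and $w=1$. Then $\pi[8]$ is a summand, so the weights of $\pi$ are at most $19/2$, and one of them is $1/2$. This contradicts \eqref{list}. We conclude that
$$\psi=\psi'\oplus[2e+1],\qquad\Lambda(\psi')=[1-k,k-1]\sqcup\{0\}.$$
In particular, the segments of $\psi'$ are pairwise disjoint subsets of $[0,k-1]$.

We compute the order of $L(s,F)$ at $m\in\{e,e+1\}$. The factor $\prod_{|j|\le e}\zeta(s+j)$ has a simple pole at $m$, because $\zeta(0)\ne0$.

Next, every summand $\pi[d]$ of $\psi'$ with $d$ odd satisfies
\begin{equation}\label{oddsmall}
d\le2e-1 .
\end{equation}
For $\pi=1$, this holds because $a(\psi)=2e+1$ and the summands are distinct. For $\pi\ne1$, it follows from $11+(d-1)/2\le k-1$ and \eqref{ebig}. Hence $L(s,\pi[d])$ has no zero at $m$.

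Finally, let $\pi[d]$ be a summand with $d$ even. Every $I_w$ in $W(\pi)$ has $w\ge d-1$. Thus $L(m,\pi[d])$ is a product of values $L(x,\pi)$ at half-integers $x$ with $x>-w/2$ for all these $w$. By the functional equation, such a value can vanish only for $x=1/2$, and this value occurs exactly when $d\ge2m$. Therefore
$$\ord_{s=m}L(s,F)\le N_m-1,\qquad\text{where}\quad N_m=\sum_{\substack{d_i\text{ even}\\ d_i\ge2m}}\ord_{s=1/2}L(s,\pi_i).$$
Theorem \ref{poles} now gives
\begin{equation}\label{N}
N_e\ge1,\qquad\text{and}\qquad N_e\ge2,\ \ N_{e+1}\ge1\quad\text{if }k\equiv2\pmod4 .
\end{equation}

Call a segment of $\psi'$ long if its length is at least $2e$. By \eqref{N}, there is a long segment. If there were two, then $4e\le k$, so that $k=14$ and $e=3$ by \eqref{ebig}. Since $N_4\ge1$, the two segments would have lengths $8$ and $6$ and would fill $[0,13]$. The one containing $0$ would come from a cusp form of weight $8$ or $6$ on $\Gamma_1$, which is impossible.

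So there is exactly one long segment, and it belongs to a summand $f_\kappa[d]$. As this segment lies in $[0,k-1]$, we have $\kappa\le2k-d\le2k-2e\le22$. Lemma \ref{central} gives $N_e\le1$. By \eqref{N}, we must have $4\mid k$ and $N_e=1$, and so
$$\varepsilon(f_\kappa)=-1 .$$

Suppose that $d=2e$. By \eqref{oddsmall}, Lemma \ref{signlemma} applies, and $\nu$ is the number of characters in $\psi'$. This number is even, since $\psi'$ has even dimension. The lemma gives $\varepsilon(f_\kappa)=1$, a contradiction.

Suppose that $d>2e$. Then the sign $\varepsilon_i$ of the summand $[2e+1]$ equals $\varepsilon(f_\kappa)=-1$, which contradicts Theorem \ref{AMF}(b). This completes the proof of Theorem \ref{even}.\qed

\begin{rem}
Part (b) fails for square-integrable forms. By Theorem \ref{AMF}(c) and Lemma \ref{signlemma}, the parameter $f_{18}[18]\oplus[17]$ gives such a form of weight $18$ and degree $26$. By Theorem \ref{even}, it is not cuspidal.
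\end{rem}

\section{The space $S_k(\Gamma_g)$ when $k$ is odd}

In this section $k$ is odd and $g$ is even. Every modular form $F$ is then a cusp form, because $\Phi F$ has odd weight and odd degree.

\subsection{Case $k\equiv1\pmod4$}

\begin{theorem}\label{one}
Let $k\equiv1\pmod4$ and let $g\ge26$ be even. Then $S_k(\Gamma_g)\ne0$ if and only if $g\le2k-2$. Moreover, $S_{17}(\Gamma_{22})\ne0$.
\end{theorem}

\begin{proof}
If $g=2k$ and $k$ is odd, none of the cases of Lemma \ref{cases} can occur. Together with \eqref{trivial}, this proves the necessity.

For the sufficiency, by \eqref{plus4} we may take $k=\ell+1$ with $\ell=4\lceil g/8\rceil$. Write $g=2\ell-r$ with $r\in\{0,2,4,6\}$, so that $e=\ell-r-1$. For $g\ge28$, we let $\psi=\psi'\oplus[2e+3]$, with $\psi'$ as follows.
$$\begin{array}{l|l}
r=0&f_\ell[\ell]\\
r=2&G_{2\ell-1,\,2\ell-7}[2]\oplus f_{\ell-4}[\ell-4]\\
r=4&f_{2\ell-2}[4]\oplus f_{\ell-4}[\ell-4]\\
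r=6&f_{2\ell-2}[4]\oplus G_{2\ell-9,\,2\ell-15}[2]\oplus f_{\ell-8}[\ell-8]
\end{array}$$
Here $\ell\ge16$, and $\ell\ge20$ if $r=6$, so the elliptic forms exist. The representations $G_{w,v}$ require cusp forms of degree $2$ and weight $\det^5\otimes\operatorname{Sym}^j$ with $8\mid j$ and $j\ge24$. These exist because, by R. Tsushima's formula \cite{Tsushima}, the dimension of this space is the coefficient of $t^j$ in
$$\frac{t^{18}+t^{20}+t^{24}}{(1-t^6)(1-t^8)(1-t^{10})(1-t^{12})}.$$
In each line the segments form a partition of $[0,e]\cup[e+2,k-1]$. Hence $\psi$ is admissible of type (H2). Every summand of $\psi'$ has $8\mid n_id_i$, and its $d_i$ is even and less than $2e+3$. Both sides of \eqref{sign} therefore equal $1$, and Theorem \ref{AMF}(c) applies.

It remains to treat $k=17$ with $g=22$ or $26$, and here we use theta series. R. Bacher \cite{Bacher} constructed an even unimodular lattice of rank $32$ with automorphism group $\{\pm1\}$. This group acts trivially on $U=\bigwedge^g\mathbf C^{32}$. Consequently, the definite group $\mathrm O(32)$ has an automorphic representation $\sigma$, unramified at every prime, with $\sigma_\infty=U$.

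By \cite{KV}, $U$ has no theta lift to $\mathrm{Sp}_{2j}(\mathbf R)$ for $j<g$, and its lift to $\mathrm{Sp}_{2g}(\mathbf R)$ has scalar lowest weight $17$. The local lifts of $\sigma$ to $\mathrm{Sp}_{2g}(\mathbf Q_p)$ are non-zero and unramified \cite{Rallis}. In this situation, the theorem of W.T. Gan, Y. Qiu and S. Takeda \cite{GQT} says that the global lift is non-zero and cuspidal, provided that $L(g-15,\sigma)\ne0$.

By \cite{Taibi2}, we have $L(s,\sigma)=L(s,\psi')$ for a sum $\psi'=\bigoplus\pi_i[d_i]$ of dimension $32$. The multiset $\Lambda(\psi')$ is the infinitesimal character of $U$, which is $[-16,16]\sqcup\{0\}$ with $\pm(g-16)$ removed. It follows that $d_i\le2g-33$ for all $i$. Thus $L(g-15,\sigma)$ is a product of values $L(x,\pi_i)$ with $x\ge2$, and it is not zero. The global lift contains a non-zero element of $S_{17}(\Gamma_g)$.
\end{proof}

\subsection{Case $k\equiv3\pmod4$}

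\begin{theorem}\label{three}
Let $k\equiv3\pmod4$ and let $g$ be even.
\begin{enumerate}[{\rm(a)}]
\item If $2g\ge3k$, or if $k=15$ and $g\ge18$, then $S_k(\Gamma_g)=0$.
\item If $g\ge46$ and $2g\le3k-1$, then $S_k(\Gamma_g)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), either $2e\ge k$, or $k=15$ and $e\ge3$. We may assume that $g\le2k$. Suppose that $F$ is an eigenform with parameter $\psi$. We go through the cases of Lemma \ref{cases}.

In case (A), the other segments form a partition of $[\kappa+e,k-1]$. Their lengths are at most $k-\kappa-e$. This is less than $\kappa+2e$, because $k<24+3e$. Lemma \ref{signlemma} with $\nu=1$ shows that $k$ is even, a contradiction.

In case (B), we must have $k=15$, $e=3$ and $w\le2$. The weights of $\pi$ are then at most $21/2$, and one of them is $1/2$ or $1$. This contradicts \eqref{list}.

In case (C), we must have $k=15$ and $e=3$, and the summand is $\Sym f_{12}[7]$ by \eqref{list}. The other summands account for $[-7,7]\sqcup\{0\}$. By \eqref{list}, they involve only $1$ and $f_{12}$. Since $a(\psi)=7$, we find that
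$$\psi=\Sym f_{12}[7]\oplus f_{12}[4]\oplus[7]\oplus[1].$$
Then $L(s,F)$ has a pole at $s=4$, contrary to Theorem \ref{poles}(a).

In case (D), we have $\psi=\psi'\oplus[2e+3]$, and $L(s,[2e+3])$ has a pole at $s=e+2$. The summands of $\psi'$ with $d\le2e+3$ contribute no zero there. Since $\pm(e+1)\notin\Lambda(\psi')$, a summand with $d\ge2e+4$ has its segments in $[e+2,k-1]$, and so $3e+6\le k$. This happens only for $k=15$ and $e=3$, with the summand $f_{20}[10]$. It contributes no zero either, by Lemma \ref{central}. Thus $L(s,F)$ has a pole, and Theorem \ref{poles}(a) again gives a contradiction. This proves (a).

For (b), by \eqref{plus4} we may take the least possible $k$. Then
$$t=3k-1-2g\in\{0,4,8\},\qquad k-1=2e+t,\qquad g=3e+1+t .$$
Since $e$ is odd and $g\ge46$, either $e\ge15$ or $(k,g,e)=(35,48,13)$. If $e\ge15$, we take
$$\psi=\Sym f_{e+1}[2e+1]\oplus\bigoplus_{j=1}^{t/4}f_{4e+8j-2}[4].$$
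If $g=48$, we take
$$\psi=\Sym f_{16}[27]\oplus f_{62}[4]\oplus G_{67,1}[2],$$
where $G_{67,1}$ comes from Igusa's cusp form of weight $35$ \cite{Igusa}.

In both cases the segments form a partition of $[0,k-1]$, and the first summand carries the character $\sgn=\sgn^k$ with $d=2e+1$. Hence $\psi$ is admissible of type (H1). The other summands have $n_id_i=8$, with $d_i$ even and less than $2e+1$. So \eqref{sign} holds, and Theorem \ref{AMF}(c) completes the proof.
\end{proof}

Combining \eqref{trivial} with Theorems \ref{even}, \ref{one} and \ref{three}, we arrive at the following result.

\begin{theorem}
Let $g\ge45$. Then $S_k(\Gamma_g)\ne0$ if and only if \eqref{main} holds.
\end{theorem}

\begin{rem}
The pair $(k,g)=(27,40)$ satisfies \eqref{main}, but $S_{27}(\Gamma_{40})=0$. Indeed, here $e=13$, and cases (A), (B) and (D) are excluded as above. Case (C) forces $\psi=\pi[27]$, with $\pi$ on $\mathrm{PGL}_3$ of weights $0,\pm13$. Such a $\pi$ would be the symmetric square of an eigenform in $S_{14}(\Gamma_1)=0$.
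\end{rem}

\section{The least weight of a cusp form}

Recall that $\mu(g)$ is the least $k$ with $S_k(\Gamma_g)\ne0$.

\begin{theorem}
Formula \eqref{main-min} holds. In the remaining degrees, $\mu(g)$ is as follows.
$$\begin{array}{c|cccccccccc}
g&1&2&3&4&5&6&7&8&9&10\\\hline
\mu(g)&12&10&12&8&12&10&12&10&12&12
\end{array}$$
$$\begin{array}{c|cccccccccc}
g&11&12&13&14&15&16&18&20&22&24\\\hline
\mu(g)&12&12&14&14&14\text{ or }16&13&16&16&17&13
\end{array}$$
\end{theorem}

\begin{proof}
The entries for $g\le12$ and for $g=16,24$ are those of \eqref{CTlist}. In all other degrees, \eqref{CTlist} gives $\mu(g)\ge14$. For odd $g$, only even weights occur, and the result follows from Theorem \ref{even}. The same theorem gives $\mu(14)=14$.

For $g=18,20,22$, the weights $14$ and $15$ are excluded by Theorems \ref{even} and \ref{three}(a). By Theorem \ref{even}, the weight $16$ occurs for $g=18,20$ but not for $g=22$. By Theorem \ref{one}, the weight $17$ occurs for $g=22$.

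Finally, let $g\ge26$ be even and let $\ell=4\lceil g/8\rceil$, so that $2\ell\le g+6$. By Theorem \ref{one}, $\ell+1$ is the least weight congruent to $1$ modulo $4$ that occurs. If $k\le\ell$ is even, then $g>2k-12$. If $k<\ell$ and $k\equiv3\pmod4$, then $3k\le3g/2+6\le2g$. These weights are excluded by Theorems \ref{even} and \ref{three}(a). Hence $\mu(g)=\ell+1$.
\end{proof}

\end{document}
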